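\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[ruled, vlined]{algorithm2e}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SETH}{\mathrm{SETH}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{Complete Linkage Clustering in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Complete linkage clustering repeatedly merges the two clusters whose
  farthest points are closest. We ask when it can be carried out on
  $n$ Euclidean points in strongly subquadratic time. In arbitrary
  dimension, for inputs of polynomial spread, we give such an
  algorithm in which every merge is within a factor
  $\sqrt2+\varepsilon$ of the best available one. The algorithm can
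  start from any partition of the points, and for this task the factor
  $\sqrt2$ is optimal under the Strong Exponential Time Hypothesis.
  Under the same hypothesis, the factor $1.29$ needs time $n^{2-o(1)}$
  even when starting from singletons. Thus complete linkage, unlike
  single linkage, has no subquadratic approximation scheme. In every
  fixed dimension we compute the exact hierarchy in strongly
  subquadratic time. In three dimensions the time is $O(n\log^2 n)$
  for polynomial spread.
\end{abstract}

\section{Introduction}

Agglomerative clustering is a standard tool of data analysis. It
begins with one cluster per point and merges a closest pair of
clusters until only one remains. Its variants differ in how they
measure the distance between clusters. \emph{Single linkage} takes the
smallest distance between their points, \emph{average linkage} the
average, and \emph{complete linkage} the largest. All three can be run
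in quadratic time from the matrix of pairwise distances
\cite{Murtagh}. Points in $\reals^d$ are described by only $dn$
numbers, however, so one may hope to avoid looking at most of this
matrix.

For single linkage this hope is justified. The problem amounts to
finding a minimum spanning tree, which takes strongly subquadratic
time in every fixed dimension \cite{AESW}. In high dimensions the
first merge already solves the closest pair problem, which needs
essentially quadratic time under the Strong Exponential Time
Hypothesis ($\SETH$) \cite{KM}. The usual remedy is to allow any merge
that is within a factor $c$ of the best one. Approximate near neighbor
search then makes single linkage strongly subquadratic for every $c>1$
\cite{HIM}. Abboud, Cohen-Addad and Houdrouge \cite{ACH} give
subquadratic approximation algorithms of this kind for average linkage
and Ward's method. Bateni et al.~\cite{Bateni} treat centroid linkage,
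and also repair a gap concerning adaptive queries in the earlier
analysis.

These results leave out complete linkage. Krznaric and Levcopoulos
compute the exact hierarchy in time $O(n\log^2n)$ in the Euclidean
plane \cite{KL98}, and in time $O(n\log n)$ for the $\ell_1$ and
$\ell_\infty$ metrics in fixed dimension \cite{KL02}. For the
Euclidean metric in fixed dimension they obtain a
$(1+\varepsilon)$-approximation \cite{KL02}. There are also fast
algorithms for sparse similarity graphs \cite{Dhulipala} and efficient
parallel implementations \cite{ParChain}. We know of no earlier exact
subquadratic algorithm for any Euclidean dimension $d\ge3$, and of no
earlier result that decides whether a subquadratic approximation
scheme exists in high dimensions. We resolve both questions, the
second assuming $\SETH$.

In high dimensions we achieve the factor $\sqrt2+\varepsilon$. Instead
of reducing both clusters to points, we compare each point of one
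cluster with an approximate enclosing ball of the other, and vice
versa. Enclosing balls give the same factor for farthest neighbors of
a single query point, as shown by Goel, Indyk and Varadarajan
\cite{GIV}. We show that passing to two clusters loses nothing more,
and that most of the comparisons can be skipped.

We complement this with two lower bounds. If the initial clusters are
part of the input, then no factor below $\sqrt2$ is possible in
strongly subquadratic time. Starting from singletons is more delicate,
because an approximation algorithm may use its freedom to avoid
creating difficult clusters. We construct point sets on which every
$1.29$-approximate run is forced to solve a given instance of the
orthogonal vectors problem. This leaves a gap between $1.29$ and
$\sqrt2$ for singletons, which we do not close.

In fixed dimension we show that $O(n)$ distances between clusters
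suffice to find the exact hierarchy. As in the work of Krznaric and
Levcopoulos, the reason is that each cluster has few others nearby. It
follows that complete linkage is no harder than computing a diameter,
up to a factor logarithmic in the spread.

\section{Summary of Results}

Let $\Phi$ be the \emph{spread} of the input, the ratio of its largest
to its smallest distance. To simplify the bounds we take $\Phi\ge2$.

Section \ref{sec:high} gives a randomized
$(\sqrt2+\varepsilon)$-approximation with running time
\[
  \tilde O\big(nd+n^{2-\Omega(\varepsilon^2/\log(2/\varepsilon))}\log\Phi\big).
\]

Section \ref{sec:fixed} gives two exact algorithms for fixed $d$. One
is a reduction to the diameter problem and takes time
$O(n\log n\log\Phi)$ in $\reals^3$. The other takes time
$O(n^{2-2/(\lceil d/2\rceil+1)+\varepsilon})$ regardless of the
spread, which is $O(n^{4/3+\varepsilon})$ for $d=3,4$.

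Section \ref{sec:hard} rules out, under $\SETH$, strongly subquadratic
algorithms with factor $\sqrt2-\varepsilon$ from a given partition and
with factor $\sqrt{5/3}>1.29$ from singletons. Both results hold for
boolean points of constant spread in dimension $O(\log n)$.

Section \ref{sec:other} treats the $\ell_1$ metric, where the two
constants become $2$ and $5/3$.

\section{Preliminaries}

The input is a set $P$ of $n$ distinct points in $\reals^d$. Distances
are Euclidean unless stated otherwise. For nonempty $A,B\subseteq P$
let
\[
  D(A,B)=\max_{a\in A,\,b\in B}\|a-b\|.
\]
This quantity is \emph{monotone}: enlarging $A$ or $B$ cannot decrease
it. Given a partition of $P$ into \emph{clusters}, a \emph{merge}
replaces two clusters $A,B$ by $A\cup B$. Its \emph{height} is
$D(A,B)$.

\begin{definition}
  A merge is \emph{$c$-approximate} if its height is at most $c$ times
  the minimum of $D$ over all pairs of distinct current clusters. A
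  \emph{$c$-approximate hierarchy} is a sequence of $c$-approximate
  merges that ends with one cluster. It is \emph{exact} if $c=1$.
\end{definition}

This is the notion of approximation used in \cite{ACH,Bateni}. The
initial partition consists of singletons unless we say otherwise.

We count arithmetic operations on reals. The randomized algorithm may
also round numbers and sample Gaussians. The parameter $\varepsilon$
is a constant, and $\tilde O$ hides factors polynomial in $\log n$. A
running time is \emph{strongly subquadratic} if it is
$O(n^{2-\alpha})$ for some constant $\alpha>0$.

We use the standard tail bound behind the Johnson--Lindenstrauss lemma
\cite{JL}. If $G$ is a $k\times d$ matrix with independent $N(0,1/k)$
entries, then for every $x\in\reals^d$ and $0<\tau<1$,
\begin{equation}\label{eq:jl}
  \Pr\Big[\,\big|\|Gx\|^2-\|x\|^2\big|>\tau\|x\|^2\Big]\le 2e^{-k\tau^2/8}.
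\end{equation}

\section{Approximation in High Dimensions}
\label{sec:high}

Fix a constant $0<\delta\le1/10$ and let $\kappa=\sqrt{2+4\delta}$. We
assume that $n$ is large in terms of $\delta$. The algorithm proceeds
in phases. A \emph{phase at scale $r$} performs merges of height at
most $\kappa r$ until all pairs of clusters have $D>r$. We first
describe one phase, with $r=1$ and $d=O(\log n)$.

\subsection{Summaries of Clusters}

\begin{definition}
  A \emph{summary} of a cluster $A$ consists of the mean $\mu_A$ and
  the variance $v_A=\mathbb{E}\|a-\mu_A\|^2$ of some probability
  distribution on $A$, such that $\|a-\mu_A\|^2\le v_A+\delta$ for all
  $a\in A$.
\end{definition}

For clusters with summaries, define
\[
  f_B(x)=\|x-\mu_B\|^2+v_B
  \qquad\text{and}\qquad
  F(A,B)=\max_{a\in A}f_B(a).
\]

\begin{lemma}\label{lem:sandwich}
  $F(A,B)\le D(A,B)^2\le F(A,B)+F(B,A)+2\delta$.
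\end{lemma}
\begin{proof}
  We have $f_B(x)=\mathbb{E}\|x-b\|^2$, where $b$ follows the
  distribution on $B$. This gives the first inequality. For the
  second, let $a\in A$ and $b\in B$. Euler's quadrilateral identity
  states that
  \begin{multline*}
    \|a-b\|^2+\|\mu_A-\mu_B\|^2+\|a+b-\mu_A-\mu_B\|^2\\
    =\|a-\mu_B\|^2+\|b-\mu_B\|^2+\|b-\mu_A\|^2+\|a-\mu_A\|^2.
  \end{multline*}
  The right-hand side is at most $(f_B(a)+\delta)+(f_A(b)+\delta)$.
\end{proof}

So a pair with $F(A,B),F(B,A)\le1+\delta$ may be merged in this phase,
and a pair with $F(A,B)>1$ need not be. We find summaries by the
Frank--Wolfe method for enclosing balls \cite{BC,Clarkson}.

\begin{lemma}\label{lem:summary}
  Let $A$ be a set that grows by insertions and always has diameter at
  most $4$. A summary of $A$ can be maintained in total time
  $O(d|A|/\delta^2)$, where $|A|$ is the final size.
\end{lemma}
\begin{proof}
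  Start with the distribution concentrated on one point. Whenever some
  $a\in A$ has $\|a-\mu_A\|^2>v_A+\delta$, mix in the point $a$ with
  weight $\eta=\delta/32$. The mean becomes $(1-\eta)\mu_A+\eta a$ and
  the variance becomes
  \[
    v_A+\eta\big(\|a-\mu_A\|^2-v_A\big)-\eta^2\|a-\mu_A\|^2
    \ \ge\ v_A+\eta\delta-16\eta^2\ =\ v_A+\delta^2/64.
  \]
  The variance is at most $16$, so there are at most $1024/\delta^2$
  such steps. We check a point when it is inserted and after each
  step.
\end{proof}

\subsection{Sketches}

There are too many pairs $(p,B)$ to evaluate $f_B(p)$ for all of them.
We therefore give the clusters labels from a small set and compare
points with labels. The construction uses random projection followed
by a grid, as in approximate near neighbor search \cite{HIM}. Let
\[
  \tau=\frac{\delta}{14},\qquad
  \gamma=\frac{\tau^2}{32\ln(13/\tau)},\qquad
  q=4n^{-\gamma},\qquad
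  \Sigma=\{1,\dots,\lceil\sqrt n\rceil\}.
\]
A \emph{sketch} assigns a label $\sigma(B)\in\Sigma$ to each cluster
and records, for each point, which labels it \emph{accepts}.

\begin{lemma}\label{lem:sketch}
  Given $P$ and the summaries of at most $n$ clusters, a random sketch
  with the following properties can be built in time
  $\tilde O(n^{3/2})$. For every point $p$ and cluster $B$:
  \begin{itemize}
  \item if $f_B(p)\le1$, then $p$ accepts $\sigma(B)$ with probability
    at least $1-q$;
  \item if $f_B(p)>1+\delta$, then $p$ accepts $\sigma(B)$ with
    probability at most $q$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $k=\lfloor \ln n/(4\ln(13/\tau))\rfloor-1$ and draw $G$ as in
  \eqref{eq:jl}. A \emph{cell} is a pair $(y,z)$ with
  $y\in(\tau/\sqrt k)\mathbb{Z}^k$ and $z\in\tau\mathbb{Z}_{\ge0}$.
  The cell of $B$ is obtained by rounding down each coordinate of
  $(G\mu_B,v_B)$. For a point $p$, let $Y(p)$ be the set of cells with
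  \[
    \|Gp-y\|^2+z\le1+6\tau.
  \]
  The grid cubes at these points $y$ lie in a ball of radius $3$,
  whose volume is at most $(3\sqrt{2\pi e/k})^k$. Hence
  $|Y(p)|\le(13/\tau)^{k+1}\le n^{1/4}$. We can list $Y(p)$ in time
  $\tilde O(1+|Y(p)|)$ by fixing one coordinate at a time and keeping
  a prefix only if its best completion lies in $Y(p)$.

  Give every cell that occurs an independent uniform label in
  $\Sigma$. Let $\sigma(B)$ be the label of the cell of $B$, and let
  $p$ accept the labels of the cells in $Y(p)$. Writing out the table
  of accepted labels takes time $\tilde O(n^{3/2})$.

  Fix $p$ and $B$. Let $x=p-\mu_B$, let $(y,z)$ be the cell of $B$,
  and let $u=\|Gp-y\|$. Then $|u-\|Gx\||\le\tau$ and
  $z\le v_B\le z+\tau$. Except with probability
  $2e^{-k\tau^2/8}\le3n^{-\gamma}$, the value $\|Gx\|^2$ lies within
  $(1\pm\tau)\|x\|^2$. Assume that it does.

  If $f_B(p)\le1$, then $\|Gx\|\le2$, so
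  $u^2+z\le\|Gx\|^2+5\tau+v_B\le1+6\tau$ and $p$ accepts $\sigma(B)$.
  Conversely, if $(y,z)\in Y(p)$, then $u\le2$ and
  \[
    (1-\tau)f_B(p)\le\|Gx\|^2+v_B\le u^2+5\tau+z+\tau\le1+12\tau,
  \]
  which gives $f_B(p)\le1+14\tau=1+\delta$. So if $f_B(p)>1+\delta$,
  then $p$ accepts $\sigma(B)$ only through a collision of labels.
  This has probability at most
  $|Y(p)|/|\Sigma|\le n^{-1/4}\le n^{-\gamma}$.
\end{proof}

\subsection{One Phase}

At the start of a phase we pick a point in each cluster and set the
cluster aside if it has another point at distance more than $2$ from
the chosen one. Since $\diam A\le2D(A,B)$, such a cluster has $D>1$
with every other cluster. The remaining clusters have diameter at most
$4$, and merges of height at most $\kappa$ preserve this. If the step
bound in Lemma \ref{lem:summary} is ever exceeded, an incorrect merge
has occurred and we abort. The time bounds below therefore hold even
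when an error occurs.

Let $s=\lfloor n^{\gamma/2}\rfloor$ and $L=\lceil10/\gamma\rceil$. A
cluster is \emph{small} if it has at most $s$ points and \emph{large}
otherwise. We handle small clusters first. Two of them are
\emph{candidates} in a sketch if all points of each accept the label
of the other.

\begin{algorithm}[H]
\For{$2s$ rounds}{
  Compute summaries of all small clusters and mark these clusters available.\\
  \For{$L$ independent sketches of these summaries}{
    \For{each candidate pair $A,B$ with both clusters still available}{
      \If{$F(A,B)\le1+\delta$ and $F(B,A)\le1+\delta$}{
        Merge $A$ and $B$. None of $A$, $B$, $A\cup B$ is available for the rest of the round.
      }
    }
  }
}
\caption{Merging Small Clusters}
\label{alg:small}
\end{algorithm}

\begin{lemma}\label{lem:small}
  Algorithm \ref{alg:small} takes expected time
  $\tilde O(n^{2-\gamma/2})$ and its merges have height at most
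  $\kappa$. With probability $1-O(n^{-2})$, it leaves no two small
  clusters with $D\le1$.
\end{lemma}
\begin{proof}
  The bound on the heights follows from Lemma \ref{lem:sandwich}.

  Condition on the partition at the start of a round. By Lemmas
  \ref{lem:sandwich} and \ref{lem:sketch}, two small clusters with
  $D\le1$ fail to be candidates in one sketch with probability at most
  $2sq\le8n^{-\gamma/2}$, and in all $L$ sketches with probability
  $O(n^{-5})$. If they are tested, they are merged. So with
  probability $1-O(n^{-2})$, in every round at least one member of
  every such pair takes part in a merge.

  Assume this, and suppose that small clusters $A,B$ with
  $D(A,B)\le1$ remain at the end. Choose $a\in A$ and $b\in B$. By
  monotonicity, the clusters containing $a$ and $b$ formed such a pair
  in every round. One of them grew in each of the $2s$ rounds, which
  contradicts $|A|+|B|\le2s$.

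  To enumerate candidates, build for all $t,t'\in\Sigma$ the list
  $\Lambda(t,t')$ of available clusters that have label $t$ and all of
  whose points accept $t'$. For each available $A$ and each $t'$
  accepted by all points of $A$, traverse $\Lambda(t',\sigma(A))$. A
  merged cluster is removed from its at most $|\Sigma|$ lists. Apart
  from the tests, this takes time $\tilde O(n^{3/2})$ per sketch.

  Testing $A,B$ takes time $\tilde O(|A|+|B|)$, so the successful
  tests of a round take time $\tilde O(n)$. A pair that would fail the
  test contains a point whose value exceeds $1+\delta$, so it is a
  candidate with probability at most $q$. As
  $\sum_{A,B}(|A|+|B|)\le2n^2$, the failed tests take expected time
  $\tilde O(qn^2)$ per sketch. The total is
  $\tilde O(s(n^{3/2}+qn^2))=\tilde O(n^{2-\gamma/2})$.
\end{proof}

There are at most $n/s$ large clusters, so each of them can afford to
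scan all other clusters. It cannot afford to read all of its own
points for each of them, and we use sketches to avoid this.

\begin{algorithm}[H]
Let $\cC$ be the current set of clusters, all marked unused.\\
Compute their summaries and $L$ independent sketches of these summaries.\\
\While{$\cC$ contains an unused large cluster}{
  Mark it used and call it the \emph{seed} $A$. Maintain a summary of $A$ as it grows.\\
  \For{each unused $B\in\cC$}{
    Reject $B$ if $F(B,A)>1$.\\
    Otherwise, for each sketch, evaluate $f_B(a)$ for the points $a\in A$ that do not accept $\sigma(B)$. Stop and reject $B$ as soon as a value exceeds $1$.\\
    \If{$B$ was not rejected}{Merge $B$ into $A$ and mark $B$ used.}
  }
}
\caption{Merging into Large Clusters}
\label{alg:large}
\end{algorithm}

\begin{lemma}\label{lem:phase}
  Algorithm \ref{alg:small} followed by Algorithm \ref{alg:large}
  takes expected time $\tilde O(n^{2-\gamma/2})$ and performs a phase
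  with probability $1-O(n^{-2})$.
\end{lemma}
\begin{proof}
  The summaries of the clusters in $\cC$ are fixed before the sketches
  are drawn. So except with probability $n^2q^L=O(n^{-2})$, whenever
  $f_B(p)>1+\delta$ for a point $p$ and some $B\in\cC$, there is a
  sketch in which $p$ does not accept $\sigma(B)$. In this case every
  merge of Algorithm \ref{alg:large} has $F(A,B)\le1+\delta$ and
  $F(B,A)\le1$, hence height at most $\kappa$.

  Consider two final clusters. If neither grew from a seed, both are
  small members of $\cC$ and Lemma \ref{lem:small} applies. Otherwise
  let $A$ be the one that became a seed first. The other contains a
  member of $\cC$ that $A$ rejected. A rejection implies $D>1$ by
  Lemma \ref{lem:sandwich}, and this persists by monotonicity.

  For each sketch and label we keep a list of the points of the seed
  that do not accept the label. A point joins at most one seed, so
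  these lists cost $\tilde O(n^{3/2})$ in total. The summaries cost
  $\tilde O(n)$ by Lemma \ref{lem:summary}. The values $F(B,A)$ and
  the evaluations that cause a rejection cost $\tilde O(n)$ per seed,
  hence $\tilde O(n^2/s)$ in total. Any other evaluation belongs to a
  point $p$, a cluster $B\in\cC$ with $f_B(p)\le1$, and a sketch in
  which $p$ does not accept $\sigma(B)$. Each such triple is used at
  most once, and their expected number is at most $Lqn^2$.
\end{proof}

\subsection{The Full Hierarchy}

\begin{theorem}\label{thm:high}
  For every $0<\varepsilon\le1$ there is a randomized algorithm that,
  given $n$ points in $\reals^d$ and any initial partition, with
  probability at least $2/3$ computes a
  $(\sqrt2+\varepsilon)$-approximate hierarchy in time
  $\tilde O(nd+n^{2-\Omega(\varepsilon^2/\log(2/\varepsilon))}\log\Phi)$.
\end{theorem}
\begin{proof}
  Let $\delta=\varepsilon/10$. By \eqref{eq:jl}, a random projection
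  to $O(\log n)$ dimensions has distortion at most $1+\delta$ with
  probability $1-O(1/n)$. It takes time $\tilde O(nd)$, and we work
  with the projected points from now on.

  To find the first scale, draw a standard Gaussian vector $g$. With
  probability $1-O(1/n)$, all $p,p'\in P$ satisfy
  $n^{-3}\|p-p'\|\le|\langle g,p-p'\rangle|\le n\|p-p'\|$. Sort the
  values $\langle g,p\rangle$ and let $r_0$ be the smallest gap
  divided by $n$. Then $r_0$ is between $n^{-4}$ and $1$ times the
  smallest distance.

  Run phases at the scales $r_i=(1+\delta)^ir_0$. Stop after the first
  scale that is at least twice the largest distance from some fixed
  input point. This scale is at least $\diam P$, so one cluster
  remains. There are $O(\log(n\Phi))$ phases. If their number exceeds
  $n$, we run the exact quadratic algorithm instead, which is then
  within the time bound. Otherwise all phases succeed with probability
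  $1-O(1/n)$ by Lemma \ref{lem:phase}.

  During phase $i$ all pairs of clusters have $D\ge r_i/(1+\delta)$,
  and every merge has height at most $\kappa r_i$. Including the
  distortion, the factor is
  $(1+\delta)^2\kappa\le\sqrt2(1+\delta)^3\le\sqrt2+\varepsilon$. By
  Markov's inequality, the phases take at most ten times their
  expected time with probability at least $9/10$.
\end{proof}

\section{Exact Hierarchies in Fixed Dimension}
\label{sec:fixed}

In this section $d$ is a constant. In an exact hierarchy the heights
are nondecreasing, and by induction the diameter of a new cluster is
the height of the merge that creates it. Therefore
$D(A,B)=\diam(A\cup B)$ for any two current clusters. Let $\cC(r)$ be
the partition after all merges of height less than $r$. Its clusters
have diameter less than $r$, and any two of them have $D\ge r$.

\subsection{A Packing Bound}

We first bound the number of clusters in a small region. Classifying
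clusters by the cells they meet is a device from the analysis of
Ackermann et al.~\cite{ABKS}.

\begin{lemma}\label{lem:pack}
  For every constant $R\ge1$ and every $r>0$, a cube of side $Rr$
  contains $O(1)$ clusters of $\cC(r)$.
\end{lemma}
\begin{proof}
  Let $Q$ be the cube, $\lambda=(3/2)^{1/d}$ and $r_j=\lambda^{-j}r$.
  Let $N_j$ count the clusters of $\cC(r_j)$ contained in $Q$, and let
  $N'_j$ count those among them that also belong to $\cC(r_{j+1})$.
  Each of the others is a union of at least two clusters of
  $\cC(r_{j+1})$, so
  \[
    N_j\le N'_j+N_{j+1}/2.
  \]

  Take a grid whose cells have diameter $r_j-r_{j+1}$. The cube $Q$
  meets $O(\lambda^{jd})$ cells. A cluster counted by $N'_j$ has
  diameter less than $r_{j+1}$, so once one of the cells it meets is
  fixed, there are $O(1)$ possibilities for the set of all cells it
  meets. Two such clusters $A,B$ cannot meet the same set of cells.
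  Otherwise every point of $B$ would share a cell with a point of $A$,
  giving $D(A,B)\le\diam A+r_j-r_{j+1}<r_j$. Hence
  $N'_j=O((3/2)^j)$. Since $N_j\le n$ for all $j$, we obtain
  $N_0\le\sum_{j\ge0}2^{-j}N'_j=O(1)$.
\end{proof}

\subsection{Finding the Merges}

We locate nearby clusters with a well-separated pair decomposition.

\begin{lemma}[\cite{CK}]\label{lem:wspd}
  In time $O(n\log n)$ one can compute an ordering of $P$ and $O(n)$
  triples $(X_i,Y_i,\ell_i)$, where $X_i$ and $Y_i$ are disjoint
  intervals of the ordering, with the following properties. For any
  two distinct points there is exactly one $i$ such that one point is
  in $X_i$ and the other in $Y_i$. Moreover
  $\ell_i\le\|x-y\|\le3\ell_i$ for all $x\in X_i$ and $y\in Y_i$.
\end{lemma}

Each cluster has one of its points as its \emph{representative}. We
store the representatives in a search tree under the ordering above,
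and we maintain a graph on them. The \emph{key} of an edge is the
value of $D$ for its two clusters. The edges are kept in a heap, whose
minimum is $\infty$ when it is empty.

\begin{algorithm}[H]
Sort the triples by increasing $\ell_i$.\\
\While{there are at least two clusters}{
  \eIf{there is a next triple $(X_i,Y_i,\ell_i)$ and $\ell_i$ is at most the minimum key}{
    Process it: join all representatives in $X_i$ to all representatives in $Y_i$, and compute the keys.
  }{
    Merge the clusters $A,C$ of an edge with minimum key, where $|C|\le|A|$.\\
    Delete the representative of $C$ and its edges.\\
    Recompute the keys of the edges at the representative of $A$.
  }
}
\caption{Exact Complete Linkage}
\label{alg:exact}
\end{algorithm}

\begin{lemma}\label{lem:exact}
  Algorithm \ref{alg:exact} computes an exact hierarchy. At any time,
  if $h$ is the current minimum of $D$, then every key is at most $5h$
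  and every vertex has degree $O(1)$. Apart from computing keys, the
  algorithm takes time $O(n\log n)$.
\end{lemma}
\begin{proof}
  Take two clusters with $D=h$. The triple for their representatives
  has some value $\ell\le h$. If it has been processed, then their
  edge is present, since representatives are only ever deleted. The
  minimum key is then $h$. If it has not been processed, the next
  triple has $\ell_i\le h$, so no merge occurs in this step. This
  shows that all merges are exact and that $\ell_i\le h$ whenever
  triple $i$ is processed.

  Since $h$ never decreases, all edges have length at most $3h$. All
  clusters have diameter at most $h$, so all keys are at most $5h$.
  Every current cluster contains a cluster of $\cC(h)$. By Lemma
  \ref{lem:pack} the degrees are $O(1)$. For the same reason
  $X_i\cup Y_i$, whose diameter is at most $6\ell_i$, contains $O(1)$
  representatives when it is processed. Each of the $O(n)$ iterations
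  thus makes $O(1)$ tree and heap operations.
\end{proof}

\subsection{Computing the Keys}

\begin{theorem}\label{thm:diam}
  Suppose that the diameter of $n$ points in $\reals^d$ can be
  computed in time $T(n)$, where $T(n)/n$ is nondecreasing. Then an
  exact hierarchy and its heights can be computed in time
  $O(n\log n+T(n)\log\Phi)$.
\end{theorem}
\begin{proof}
  Compute each key as $\diam(A\cup B)$. No pair of clusters is
  evaluated twice. Fix a point $p$ and consider the period in which
  $r\le h<2r$. If a pair with $p\in A\cup B$ is evaluated in this
  period, then $A\cup B$ lies within distance $10r$ of $p$. Both
  clusters are unions of clusters of $\cC(r)$, so by Lemma
  \ref{lem:pack} there are $O(1)$ such pairs. The whole run is covered
  by $O(\log\Phi)$ periods. Hence the sizes $|A\cup B|$ sum to
  $O(n\log\Phi)$, and each evaluation costs at most
  $|A\cup B|\,T(n)/n$.
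\end{proof}

Ramos \cite{Ramos} computes the diameter in $\reals^3$
deterministically in time $O(n\log n)$, which gives the following.

\begin{corollary}
  An exact hierarchy of $n$ points in $\reals^3$ can be computed
  deterministically in time $O(n\log n\log\Phi)$.
\end{corollary}

To remove the dependence on the spread we use farthest neighbor
queries.

\begin{lemma}[\cite{AM}]\label{lem:far}
  Let $\beta=1-2/(\lceil d/2\rceil+1)$ and $\varepsilon>0$. A set of
  $m$ points in $\reals^d$ can be preprocessed in time
  $O(m^{1+\beta+\varepsilon})$ so that its farthest point from a query
  point can be found in time $O(m^{\beta+\varepsilon})$.
\end{lemma}

\begin{theorem}\label{thm:fixed}
  For all fixed $d$ and $\varepsilon>0$, an exact hierarchy of $n$
  points in $\reals^d$ and its heights can be computed in time
  $O(n^{2-2/(\lceil d/2\rceil+1)+\varepsilon})$.
\end{theorem}
\begin{proof}
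  Following Bentley and Saxe \cite{BS}, store each cluster as blocks
  whose sizes are distinct powers of two, each preprocessed by Lemma
  \ref{lem:far}. When clusters merge, combine blocks of equal size as
  in binary addition. At most $n/2^i$ blocks of size $2^i$ are ever
  built, so all preprocessing takes time $O(n^{1+\beta+\varepsilon})$.
  A query to a cluster takes time $\tilde O(n^{\beta+\varepsilon})$.

  We charge $O(|C|)$ queries to each merge with smaller side $C$.
  After $C$ is merged into $A$, each of $O(1)$ keys becomes
  $\max(D(A,B),D(C,B))$. The first term is the old key, and the second
  takes $|C|$ queries to $B$. The key of a new edge between $A$ and
  $B$ takes $\min(|A|,|B|)$ queries. We charge these to the merge that
  deletes the edge. The smaller side of that merge contains $A$ or
  $B$, and the merge deletes $O(1)$ edges.

  A point is on the smaller side at most $\log_2n$ times, so there are
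  $O(n\log n)$ queries. The theorem follows after decreasing
  $\varepsilon$.
\end{proof}

The last height of an exact hierarchy is $\diam P$, so the reduction
of Theorem \ref{thm:diam} also runs in the other direction. Saha, Xu
and Ye \cite{SXY} show that under $\SETH$ the diameter needs time
$n^{2-o(1)}$ in every efficiently constructible superconstant
dimension. The restriction to fixed $d$ in Theorem \ref{thm:fixed} is
therefore necessary.

\section{Conditional Hardness}
\label{sec:hard}

\subsection{Background}

We use the randomized form of $\SETH$ \cite{IP}: there is no
$\alpha>0$ such that, for every $k$, satisfiability of $k$-CNF
formulas on $N$ variables can be decided with bounded error in time
$O(2^{(1-\alpha)N})$.

\begin{definition}
  The \emph{orthogonal vectors problem} asks, for two lists $U,V$ of
  $N$ vectors in $\{0,1\}^m$, whether $\langle u,v\rangle=0$ for some
  $u\in U$ and $v\in V$.
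\end{definition}

\begin{lemma}[\cite{Williams}]\label{lem:ov}
  Under $\SETH$, orthogonal vectors with $m=\lceil\log^2N\rceil$ has no
  strongly subquadratic bounded-error algorithm.
\end{lemma}

Both reductions start from such an instance and produce boolean
points. We analyze them in the Hamming metric. Hamming distance is
squared Euclidean distance on these points, so a Euclidean
$c$-approximate hierarchy is the same as a Hamming $c^2$-approximate
hierarchy.

Call the $2N$ vectors \emph{items}. A \emph{symbol} is a letter with a
sign, and $+x$ and $-x$ are \emph{opposite}. Let
$b=\lceil\log_2N\rceil$ and number the items of each list by distinct
sign vectors $e(w)\in\{+,-\}^b$. Using distinct letters
$x_1,\dots,x_m$, $y_1,\dots,y_b$ and $z_1,\dots,z_b$, define
\begin{align*}
  S(u)&=\{+x_i: u_i=1\}\cup\{e_j(u)\,y_j: 1\le j\le b\} &&\text{for }u\in U,\\
  S(v)&=\{-x_i: v_i=1\}\cup\{e_j(v)\,z_j: 1\le j\le b\} &&\text{for }v\in V.
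\end{align*}
Each set is nonempty, has size at most $M=m+b$, and contains no two
opposite symbols. Two items $w,w'$ \emph{clash} if a symbol of $S(w)$
is opposite to a symbol of $S(w')$. Distinct items of the same list
always clash. Items of different lists clash exactly when they are not
orthogonal. So the task is to find two distinct items that do not
clash.

We encode items and symbols by strings of length $H$. Every item $w$
receives an independent uniform string $g(w)\in\{0,1\}^H$, and so does
every positive symbol $+x$. We let $g(-x)$ be the complement of
$g(+x)$. We measure distances in units of $H/2$, so opposite symbols
are at distance $2$. We will use $O(N)$ strings. For any constant
$\eta>0$, Hoeffding's inequality lets us choose $H=O(\log N)$ so that,
with probability $1-1/N$, all other pairs of distinct items or symbols
are at distance between $1-\eta$ and $1+\eta$. We assume this event.
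We write $\circ$ for concatenation and $g(\cdot)^t$ for $t$ copies of
a string.

\subsection{Starting from a Partition}

\begin{theorem}\label{thm:hardpartition}
  Let $1\le c<\sqrt2$. Under $\SETH$, no strongly subquadratic
  bounded-error algorithm finds a $c$-approximate merge for a given
  partition of $n$ points. This holds even for points in
  $\{0,1\}^{O(\log n)}$ of constant spread.
\end{theorem}
\begin{proof}
  For each item $w$ create the cluster
  $\{g(w)\circ g(\xi)^t:\xi\in S(w)\}$. The clusters of clashing items
  have $D\ge(1-\eta)(1+2t)$, and all other pairs have
  $D\le(1+\eta)(1+t)$. Choose the constants $t$ and $\eta$ so that the
  ratio of these bounds exceeds $c^2$. If an orthogonal pair exists,
  every permitted merge then joins an orthogonal pair, which we can
  check directly. There are $\tilde O(N)$ points, and all distances
  are $\Theta(1)$ units. The theorem follows from Lemma \ref{lem:ov}.
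\end{proof}

Hence the factor in Theorem \ref{thm:high} cannot be improved.

\subsection{Starting from Singletons}

In the last construction, points of different items that share a
symbol are very close. A run from singletons would merge them first.
To prevent this we build each item in several levels. The clusters
completed at one level keep the items apart while the next level is
assembled.

\begin{theorem}\label{thm:hardsingle}
  Under $\SETH$, no strongly subquadratic bounded-error algorithm
  computes a $\sqrt{5/3}$-approximate hierarchy from singletons. This
  holds even for points in $\{0,1\}^{O(\log n)}$ of constant spread.
\end{theorem}
\begin{proof}
  For each item $w$ we build a tree with its root at level $4$ and its
  leaves at level $0$. Let $K_4=1$ and $K_{j-1}=MK_j^2$. The tree will
  have at most $K_j$ nodes at level $j$, and we give them distinct
  indices in $[K_j]=\{1,\dots,K_j\}$. For $j\ge1$, the node $\nu$ at
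  level $j$ with index $a$ receives the symbol set
  \[
    S(\nu)=\{+(j,x,a,a'): +x\in S(w),\ a'\in[K_j]\}\ \cup\
           \{-(j,x,a',a): -x\in S(w),\ a'\in[K_j]\},
  \]
  where the quadruples are new letters. The node has one child for
  each symbol in $S(\nu)$, labeled by that symbol. Thus level $j-1$
  has at most $MK_j^2$ nodes, as required. For nodes $\nu,\nu'$ at the
  same level $j\ge1$, we have the following.
  \begin{enumerate}
  \item[(i)] If they are distinct nodes of one item, then $S(\nu)$ and
    $S(\nu')$ are disjoint, because a symbol determines the index of
    its node.
  \item[(ii)] If their items are equal or do not clash, no symbol of
    $S(\nu)$ is opposite to one of $S(\nu')$.
  \item[(iii)] If their items clash, some symbol of $S(\nu)$ is
    opposite to one of $S(\nu')$. Indeed, suppose the item of $\nu$
    has $+x$, the item of $\nu'$ has $-x$, and the indices are $a$ and
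    $a'$. Then the symbols $\pm(j,x,a,a')$ are such a pair.
  \end{enumerate}

  For a leaf of item $w$, let $\xi_j$ be the label of its ancestor at
  level $j-1$, where $\xi_1$ is its own label. The leaf becomes the
  point
  \[
    g(w)^{98}\circ g(\xi_1)^{40}\circ g(\xi_2)^{30}\circ g(\xi_3)^{49}\circ g(\xi_4)^{81}.
  \]
  We identify each node with the set of points below it. The partial
  sums of the last four exponents are
  \[
    (W_0,W_1,W_2,W_3,W_4)=(0,40,70,119,200).
  \]
  Take $\eta=1/2000$. Up to factors $1\pm\eta$, the distances satisfy
  the following.
  \begin{enumerate}
  \item[(a)] Two points of one item whose lowest common ancestor is at
    level $j$ are at distance $W_j$. Their symbols $\xi_i$ agree for
    $i>j$. For $i\le j$ they are distinct and not opposite, by (i) and
    (ii).
  \item[(b)] Two level-$j$ nodes of clashing items have
    $D\ge98+2W_j$. By (iii) we can descend from both nodes along
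    opposite symbols until we reach leaves.
  \item[(c)] Two items that do not clash have $D\le98+W_4$, by (ii).
  \end{enumerate}
  The ratios in Table \ref{tab:ratios} are all at least $1.67$, and
  $1.67\,(1-\eta)/(1+\eta)>5/3$.

  \begin{table}[ht]
    \caption{Ratios of forbidden heights to available heights}
    \label{tab:ratios}
    \begin{center}
      \begin{tabular}{l|cccc}
        & $j=1$ & $j=2$ & $j=3$ & $j=4$\\
        \hline
        $W_{j+1}/W_j$ & $70/40$ & $119/70$ & $200/119$ & \\
        $(98+2W_{j-1})/W_j$ & $98/40$ & $178/70$ & $238/119$ & $336/200$\\
        $(98+2W_j)/(98+W_j)$ & & & & $498/298$
      \end{tabular}
    \end{center}
  \end{table}

  Suppose that an orthogonal pair exists, and consider any
  $5/3$-approximate hierarchy in the Hamming metric. We claim that its
  first merge between different items joins two items that do not
  clash.

  For $1\le j\le4$, say that the partition is in \emph{stage $j$} if
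  every cluster is a union of children of a single level-$j$ node, and
  some level-$j$ node is not yet a cluster. It is in \emph{stage $5$}
  if the clusters are the items. The singletons form a partition in
  one of these stages.

  In stage $j\le4$, two clusters lie in a common level-$j$ node, so by
  (a) a merge of height at most $(1+\eta)W_j$ is available. By (a) and
  the first row of the table, clusters in different level-$j$ nodes of
  one item cannot be merged. Every cluster contains a node of level
  $j-1$. So by (b) and the second row, clusters of clashing items
  cannot be merged either. The next merge therefore joins two items
  that do not clash, or it stays within a level-$j$ node. In the
  latter case the partition is again in stage $j$ or a later stage.

  In stage $5$, the orthogonal pair offers a merge of height at most
  $(1+\eta)(98+W_4)$ by (c). By (b) and the third row, clashing items
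  cannot be merged. This proves the claim.

  We can thus decide the instance by testing whether the first two
  items joined by the hierarchy form an orthogonal pair. There are at
  most $2NK_0=2NM^{15}=\tilde O(N)$ points and polylogarithmically
  many letters. The dimension is $298H=O(\log N)$, and all distances
  are $\Theta(1)$ units. The theorem follows from Lemma \ref{lem:ov}.
\end{proof}

\section{Other Metrics}
\label{sec:other}

The results for high dimensions carry over to $\ell_1$, with the
factors squared.

\begin{corollary}[$\ell_1$ version of Theorem \ref{thm:high}]
  In the $\ell_1$ metric, a $(2+\varepsilon)$-approximate hierarchy
  from any initial partition can be computed with the time bound and
  success probability of Theorem \ref{thm:high}.
\end{corollary}
\begin{proof}
  We use the standard embedding of $\ell_1$ into squared Euclidean
  distance. Translate the points to have nonnegative coordinates. Let
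  $B_1,\dots,B_d$ be independent standard Brownian motions and put
  $\varphi(p)=\sum_iB_i(p_i)$. After sorting each coordinate, these
  values can be sampled in time $O(nd)$. The difference
  $\varphi(p)-\varphi(p')$ is a centered Gaussian of variance
  $\|p-p'\|_1$.

  Take $k=O(\delta^{-2}\log n)$ independent copies of $\varphi$,
  scaled by $1/\sqrt k$. By \eqref{eq:jl}, with probability $1-1/n$
  all squared Euclidean distances of the image are within a factor
  $1\pm\delta$ of the $\ell_1$ distances. A $c$-approximate hierarchy
  of the image is then $c^2(1+\delta)/(1-\delta)$-approximate for $P$.
  Apply Theorem \ref{thm:high} with $c=\sqrt2+\delta$, where $\delta$
  is a small constant multiple of $\varepsilon$. Its proof leaves room
  for the additional failure probability.
\end{proof}

Since Section \ref{sec:hard} works in the Hamming metric, it also
proves the following.

\begin{corollary}[$\ell_1$ version of Theorems \ref{thm:hardpartition} and \ref{thm:hardsingle}]
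  Under $\SETH$, in the $\ell_1$ metric there is no strongly
  subquadratic bounded-error algorithm with a constant factor $c<2$
  from a given partition, nor with factor $5/3$ from singletons.
\end{corollary}

\section{Conclusion and Open Problems}

Euclidean complete linkage can be computed exactly in strongly
subquadratic time in every fixed dimension. In high dimensions and for
polynomial spread, the factor $\sqrt2+\varepsilon$ is achievable in
strongly subquadratic time, while factors near $1$ are not unless
$\SETH$ fails.

The threshold is exactly $\sqrt2$ when the initial partition is given.
From singletons we only know that it lies between $\sqrt{5/3}$ and
$\sqrt2$. By Theorem \ref{thm:hardpartition}, a better algorithm would
have to choose its early merges so as to make the later ones easier to
find.

Our near-linear bound in three dimensions depends on the spread, and
without this dependence we obtain only $O(n^{4/3+\varepsilon})$. It
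would be interesting to know whether the factor $\log\Phi$ can be
removed from the reduction to the diameter in every fixed dimension.

\end{document}
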